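\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfd}{d_{dF}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title{Batched Fr\'echet Near Neighbor Queries\\ in Truly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ input curves with $m$ points and $n$ query curves with $k\le m$ points in $\R^d$, and a fixed $\eps>0$, we find a $(3+\eps)$-approximate near neighbor of every query under the discrete Fr\'echet distance in total time $n^{1.87}\cdot d\cdot m^{O(\log k)}$. The exponent of $n$ does not depend on the length of the curves, on the dimension, or on $\eps$. In particular, the time is truly subquadratic for curves of length $2^{o(\sqrt{\log n})}$ in dimension $n^{o(1)}$.

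We also find a $(2+\eps)$-approximate closest pair of curves within the same time. Under the Orthogonal Vectors Hypothesis, the factors $3$ and $2$ are both optimal, already for curves of length $\log^2 n$ on the line.
\end{abstract}

\tableofcontents

\section{Introduction}

Searching a collection of trajectories or time series for one that resembles a given curve is a basic step in classification, clustering and duplicate detection. A standard measure of resemblance is the Fr\'echet distance. Picture a person and a dog moving forward along two curves. The distance is the length of the shortest leash with which they can complete the trip. In the discrete version, denoted $\dfd$, they jump from vertex to vertex.

For a single pair of curves of length $m$, the discrete distance can be computed in $O(m^2)$ time in fixed dimension~\cite{EM94}, and approximation algorithms have recently advanced quickly. Cheng, Huang and Zhang~\cite{CHZ25} obtained a constant factor in strongly subquadratic time, van der Horst and Ophelders~\cite{HO26} lowered the factor to $3+\eps$, and Huang, Wang and Zhang~\cite{HWZ26} obtained a constant factor in $O(m^{1+\eps})$ time. When many curves are searched against many others, however, the bottleneck is the number of pairs. In this paper we are given $n$ input curves of length $m$ and $n$ query curves of length $k$, and we wish to find an approximate near neighbor of every query without examining all $n^2$ pairs.

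Indyk~\cite{Indyk02} gave the first near neighbor data structure for the discrete Fr\'echet distance. For a parameter $t>1$, its approximation factor is $O((\log m+\log\log n)^{t-1})$ and its size is exponential in $m^{1/t}$. Driemel and Silvestri~\cite{DS17} used locality-sensitive hashing. In fixed dimension they obtain either a factor $O(m)$ in near-linear space, or a constant factor at a cost exponential in $m$. The factor $1+\eps$ was reached by Emiris and Psarros~\cite{EP18}, by Driemel, Psarros and Schmidt~\cite{DPS19} for short queries, and by Filtser, Filtser and Katz~\cite{FFK20}, whose structure has size $n\cdot O(1/\eps)^{kd}$. Filtser and Filtser~\cite{FF21} built static and streaming distance oracles for a single curve with a similar dependence on $kd$, and developed tools for curves in high dimension. For the continuous distance see~\cite{BDNP22,CH23}. Cheng and Huang~\cite{CH23} pose the reduction of the exponential dependence on $k$ and $d$ as an open problem.

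All the constant factor solutions above are exponential in the length of the query. They therefore lose to a linear scan once $k$ is much larger than $\log n$. There is a known obstacle: curves of length $m$ on the line contain every bounded subset of $\ell_\infty^m$. For $\ell_\infty^m$, Indyk~\cite{Indyk01} achieves approximation $O(\log\log m)$ in polynomial space, and Andoni, Croitoru and P\u{a}tra\c{s}cu~\cite{ACP08} proved that deterministic decision trees cannot do better.

When the queries arrive together, fast matrix multiplication becomes available. It has been used to find correlated vectors~\cite{Valiant15,KKK18}, orthogonal vectors~\cite{AWY15}, and Hamming or Euclidean nearest neighbors~\cite{AW15,ACW16}. These algorithms represent the distance test by an explicit low-degree polynomial. The Fr\'echet distance is defined by a reachability problem, for which no suitable polynomial is known.

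\paragraph{Our results.}
We answer $n$ queries with approximation factor $3+\eps$ in time $n^{1.87}\cdot d\cdot m^{O(\log k)}$, for curves in Euclidean space of any dimension $d$ (Theorem~\ref{thm:main}). The result also holds for curves in $\ell_\infty^d$, with a polynomial dependence on $d$. Thus the exponential dependence on the length becomes quasi-polynomial, and the one on the dimension disappears. See Table~\ref{tbl:results}. We know of no published algorithm with a constant factor and truly subquadratic time even for curves of length $\log^2 n$ on the line.

The same method gives a $(2+\eps)$-approximation for the closest pair in a set of curves (Theorem~\ref{thm:pair}). Small batches already help: $q\le n$ queries cost $\tilde O(n/q^{0.13})\cdot d\cdot m^{O(\log k)}$ each (Corollary~\ref{cor:unbalanced}). For very long input curves, combining our algorithm with the simplifications of~\cite{FF21} gives the factor $7+\eps$ in time $\tilde O(nmd)+n^{1.87}\cdot d\cdot k^{O(\log k)}$ (Corollary~\ref{cor:long}).

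\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Approx. & Time for $n$ queries, with preprocessing & Comments\\ \hline\hline
$1$ & $n^2\cdot kmd$ & linear scan, \cite{EM94}\\ \hline
$O(1)$ & $n^2\cdot m^{1+\eps}$ & linear scan, fixed $d$, \cite{HWZ26}\\ \hline
$O(m)$ & $n\cdot m^{O(1)}$ & fixed $d$, \cite{DS17}\\ \hline
$1+\eps$ & $n\cdot m\cdot O(1/\eps)^{kd}$ & \cite{FFK20}\\ \hline\hline
$3+\eps$ & $n^{1.87}\cdot d\cdot m^{O(\log k)}$ & Theorem~\ref{thm:main}\\ \hline
$7+\eps$ & $nmd+n^{1.87}\cdot d\cdot k^{O(\log k)}$ & Corollary~\ref{cor:long}\\ \hline
\end{tabular}
\caption{Near neighbors under the discrete Fr\'echet distance in Euclidean space. Here $\eps$ is fixed and logarithmic factors are omitted.}
\label{tbl:results}
\end{table}

Three questions remain open. We do not obtain a sublinear bound for a single online query. We do not obtain a polynomial dependence on $m$. Finally, we treat only the discrete distance.

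\paragraph{Lower bound.}
The Orthogonal Vectors Hypothesis (OVH, see~\cite{Williams05,AWY15}) states that for $D=\omega(\log n)$ and any constant $\delta>0$, no randomized $O(n^{2-\delta})$-time algorithm decides whether two sets of $n$ vectors in $\{0,1\}^D$ contain an orthogonal pair, one vector from each set. A reduction that goes back to Indyk~\cite{Indyk01} (see also~\cite{DS17}) shows that under OVH, truly subquadratic time is impossible for near neighbors with a factor below $3$, and for the closest pair with a factor below $2$. This holds for $d=1$ and $k=m=\lceil\log^2n\rceil$. We recall the reduction in Appendix~\ref{app:lower}. Under OVH, our theorems therefore determine both approximation thresholds for all lengths from $\log^2 n$ to $2^{o(\sqrt{\log n})}$.

\section{Preliminaries}

Distances between points of $\R^d$ are measured in the $\ell_2$ norm or in the $\ell_\infty$ norm. A curve of length $m$ is a sequence $P=(P[1],\dots,P[m])$ of points. For an interval $I$ of indices, $P[I]$ is the corresponding subcurve. We study the following two problems.

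\begin{problem}[Batched $c$-near neighbor]
Given a set $\cP$ of at most $n$ input curves of length at most $m$, a set $\cQ$ of at most $n$ query curves of length at most $k$, and $r>0$, return for every $Q\in\cQ$ either a curve $P\in\cP$ with $\dfd(Q,P)\le cr$, or NO. The answer NO is allowed only if $\dfd(Q,P)>r$ for all $P\in\cP$.
\end{problem}

\begin{problem}[$c$-close pair]
Given a set $\cP$ of $n$ curves of length at most $m$ and $r>0$, return either two members of $\cP$ at distance at most $cr$, or NO. The answer NO is allowed only if no two members are at distance at most $r$.
\end{problem}

Throughout, $\eps\in(0,1]$ is fixed and $2\le k\le m$. We work on the real RAM with the floor function and with uniform and Gaussian random numbers. \emph{With high probability} means with probability $1-n^{-c}$ for a constant $c$ of our choice. Logarithms are in base $2$.

\paragraph{The discrete Fr\'echet distance.}
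A \emph{walk} along curves $Q$ and $P$ of lengths $k$ and $m$ is a sequence of index pairs from $(1,1)$ to $(k,m)$, in which each step increases one or both indices by $1$. The walk \emph{matches} $Q[t]$ to $P[j]$ if it contains $(t,j)$. Its cost is the largest distance between matched points, and $\dfd(Q,P)$ is the minimum cost of a walk. This distance satisfies the triangle inequality and can be computed in $O(kmd)$ time~\cite{EM94}.

Repeating the last point of a curve changes no distance. We may thus assume that all lengths are exactly $k$ and $m$, and that $k$ is a power of two. We also scale so that $r=1$. A query and an input curve are \emph{near} if their distance is at most $1$. Two input curves are \emph{close} if their distance is at most $2+\eps$, and \emph{far} otherwise. The set $\cP$ is \emph{$\Delta$-sparse} if each of its curves is close to at most $\Delta$ of its curves, itself included.

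\paragraph{Splits.}
A \emph{split} of an interval $I=[s,e]$ is a pair $\pi=(\pi_\sL,\pi_\sR)=([s,j],[j',e])$ with $s\le j\le j'\le e$ and $j'\le j+1$. A subinterval of $[1,m]$ has fewer than $2m$ splits.

\begin{observation}\label{obs:concat}
If $\pi$ and $\pi'$ are splits of $I$ and $I'$, then
\[
\dfd(P[I],P'[I'])\le\max\bigl\{\dfd(P[\pi_\sL],P'[\pi'_\sL]),\ \dfd(P[\pi_\sR],P'[\pi'_\sR])\bigr\}.
\]
\end{observation}

Indeed, concatenate the two walks. At the junction each index grows by $0$ or $1$, and if neither grows we drop the repeated pair.

\paragraph{Matrices.}
We write $B[X,Y]$ for the submatrix of $B$ with rows $X$ and columns $Y$. The Frobenius and operator norms are $\|B\|_F$ and $\|B\|_{op}$, and both are zero for an empty matrix. Recall that $\|AB\|_F$ is at most $\|A\|_{op}\|B\|_F$ and at most $\|A\|_F\|B\|_{op}$. We use two known algorithms.

\begin{lemma}[Rectangular matrix multiplication~\cite{VXXZ24}]\label{lem:mm}
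For every fixed $\gamma>0$, an $N\times\lceil N^{0.32}\rceil$ matrix and an $\lceil N^{0.32}\rceil\times N$ matrix can be multiplied with $O(N^{2+\gamma})$ arithmetic operations.
\end{lemma}

\begin{lemma}[The power method, see~\cite{KW92}]\label{lem:power}
Let $B$ be a nonzero matrix with at most $n$ rows and columns. Using $O(\log(n/\delta))$ multiplications of $B$ and $B^T$ by vectors, one can find unit vectors $u,v$ that satisfy $u^TBv\ge\frac12\|B\|_{op}$ with probability at least $1-\delta$.
\end{lemma}

\section{Paper Overview}

Set $\Delta=\lceil n^{0.865}\rceil$ and $g=n/\Delta\le n^{0.135}$. If an input curve is close to more than $\Delta$ input curves, then a random sample of $O(g\log n)$ curves contains one of them. This sampled curve is a $(3+\eps)$-approximate answer for every query near the original curve. So we may assume that $\cP$ is $\Delta$-sparse. This is the only step that loses accuracy: for a sparse input we list \emph{all} the near pairs.

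\subsection*{Tests for points.}
We first remove the geometry. A test gives each query point one of two colors, and gives each input point one of these colors or a wildcard. We construct a small family of tests such that a query point and an input point within distance $1$ are unlikely to receive opposite colors, while any two input points at distance more than $2+\eps$ receive opposite colors in some test.

\subsection*{Walks as vectors.}
Next we encode each walk by a $0/1$ vector in a linear space $V$ of dimension $m^{O(\log k)}$. The coordinates describe the branches of a recursive halving of the query, as in Savitch's theorem~\cite{Savitch70}. The triangle inequality says that no query is near two far input curves. We express this fact as a \emph{bilinear identity} that holds on all of $V$, including vectors with negative entries that represent no walk (Lemma~\ref{lem:identity}). Replacing a combinatorial condition by a linear one is in the spirit of span programs~\cite{KW93}.

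The more obvious encoding of a walk as a unit flow does not work, because a signed flow can run backwards. For this reason each coordinate remembers its whole branch. This is the source of the quasi-polynomial factor.

\subsection*{A low-rank filter.}
The main step assigns a vector $K(Q,P)\in V$ to every pair. The assignment has low rank, the vector of a near pair is long, and the average vector is very short. We do not give a formula for $K$. We start with a constant assignment and repeatedly subtract rank-one terms that cannot affect the walks of near pairs. The procedure is orthogonal matching pursuit~\cite{PRK93}, and its progress is measured as in the weak regularity lemma~\cite{FK99}.

The key claim is that the procedure cannot get stuck while $K$ is large (Lemma~\ref{lem:progress}). If it did, $K$ would behave like a dense signed graph of near pairs. Consider the paths of length two in this graph, from an input curve through a query to an input curve. By Cauchy--Schwarz their total weight is large. By the bilinear identity almost none of this weight joins far curves. By sparsity, the close pairs cannot carry it.

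\subsection*{Answering the queries.}
Finally, we locate the large entries of $K$ without writing it down, by hashing its columns into about $\Delta$ buckets and multiplying rectangular matrices. This step follows~\cite{CCF04,Pagh13,Valiant15}. We obtain the following theorems.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, the batched $(3+\eps)$-near neighbor problem under the discrete Fr\'echet distance can be solved with high probability in time
\[
O(n^{1.87})\cdot d\cdot m^{O(\log k+1/\eps)}\quad\text{in }\ell_2^d,
\qquad\qquad
O(n^{1.87})\cdot (d/\eps)^{O(1)}\cdot m^{O(\log k)}\quad\text{in }\ell_\infty^d.
\]
The only possible error is a wrong NO.
\end{theorem}

\begin{theorem}\label{thm:pair}
For every fixed $\eps>0$, the $(2+\eps)$-close pair problem can be solved with high probability within the time bounds of Theorem~\ref{thm:main} for $k=m$.
\end{theorem}

\section{Tests for points}\label{sec:tests}

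A \emph{test} $\theta=(\chi,\tau)$ assigns a value $\chi(q)\in\{0,1\}$ to each query point $q$ and a value $\tau(p)\in\{0,1,*\}$ to each input point $p$. It \emph{rejects} $(q,p)$ if $\tau(p)=1-\chi(q)$. Let $\Theta$ be a family of tests.
\begin{itemize}
\item A pair $(Q,P)\in\cQ\times\cP$ \emph{passes} if there is a walk along $Q$ and $P$ in which no matched pair is rejected by a test of $\Theta$.
\item $\Theta$ is \emph{separating} if for every two input points $p,p'$ at distance more than $2+\eps$, some test of $\Theta$ has $\{\tau(p),\tau(p')\}=\{0,1\}$.
\end{itemize}

\paragraph{The construction in $\ell_\infty^d$.}
Choose a coordinate $i$ and a shift $s\in[0,6)$ uniformly at random. Cut the line into cells at the points of $s+6\mathbb{Z}$, and give each cell an independent random color in $\{0,1\}$. Let $\chi(q)$ be the color of the cell of $q_i$. If $[p_i-1,p_i+1]$ lies inside one cell, let $\tau(p)$ be the color of that cell, and otherwise let $\tau(p)=*$. Only occupied cells need colors, so the test is evaluated on all points by sorting. It never rejects a pair at distance at most $1$.

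Let $\|p-p'\|_\infty>2+\eps$. With probability at least $1/d$ the chosen coordinate has $|p_i-p'_i|>2+\eps$, say with $p_i<p'_i$. We want the intervals $[p_i-1,p_i+1]$ and $[p'_i-1,p'_i+1]$ to lie inside two different cells.
\begin{itemize}
\item If $p'_i-p_i\ge6$, it suffices that neither interval contains a cut point. This has probability at least $1/3$.
\item Otherwise, it suffices that a cut point falls in $(p_i+1,p'_i-1)$, since the two neighboring cut points then lie outside $[p_i-1,p'_i+1]$. This has probability at least $\eps/6$.
\end{itemize}
The two cells get different colors with probability $1/2$. Hence one test separates $p$ and $p'$ with probability at least $\eps/(12d)$. There are at most $(nm)^2$ pairs of input points, so $O(d\eps^{-1}\log(nm))$ independent tests are separating with high probability.

\paragraph{The construction in $\ell_2^d$.}
We first map the points to $\ell_\infty^D$ by Gaussian projections. The following standard estimate is proved in Appendix~\ref{app:gauss}.

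\begin{claim}\label{clm:gauss}
There is a random linear map $f:\R^d\to\R^D$, with $D=(m\log n)^{O(1/\eps)}$, such that:
\begin{enumerate}
\item[(i)] For any $2m$ fixed vectors $x$ with $\|x\|_2\le1$, with probability at least $\frac12$ all of them have $\|f(x)\|_\infty\le1$.
\item[(ii)] For any $(nm)^2$ fixed vectors $x$ with $\|x\|_2>2+\eps$, with high probability all of them have $\|f(x)\|_\infty>2+\eps/2$.
\end{enumerate}
\end{claim}

We apply the previous construction to the images, with $\eps/2$ in place of $\eps$. A walk has at most $k+m\le2m$ pairs, so part (i) applies to an optimal walk of a near pair. Part (ii) applies to the differences of input points. We obtain the following lemma.

\begin{lemma}\label{lem:tests}
One can draw a family $\Theta$ of tests, and evaluate it on all points in $\tilde O(nmd\,|\Theta|)$ time, such that $\Theta$ is separating with high probability and each near pair passes with probability at least $\frac12$. Its size is $O(d\eps^{-1}\log(nm))$ in $\ell_\infty^d$ and $(m\log n)^{O(1/\eps)}$ in $\ell_2^d$.
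\end{lemma}

\section{Walks as vectors}\label{sec:walks}

Consider the complete binary tree whose leaves are the query indices $1,\dots,k$, from left to right. A \emph{trace} $\sigma$ is a sequence of splits and directions. It ends at a node of the tree and carries an interval $I_\sigma\subseteq[1,m]$. Traces are defined recursively.
\begin{itemize}
\item The empty trace $\emptyset$ ends at the root and has $I_\emptyset=[1,m]$.
\item Let $\sigma$ end at an internal node, let $\pi$ be a split of $I_\sigma$, and let $\beta\in\{\sL,\sR\}$. Then $\sigma\pi\beta$ is a trace. It ends at the left or right child according to $\beta$, and its interval is $\pi_\beta$.
\end{itemize}
A \emph{leaf trace} is a trace that ends at a leaf, and we denote this leaf by $t(\sigma)$. The number $S$ of traces satisfies
\[
S\le\sum_{i=0}^{\log k}(4m)^i=m^{O(\log k)}.
\]
Let $V\subseteq\R^S$ be the linear space of all vectors $x$, indexed by traces, that satisfy
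\begin{equation}\label{eq:V}
x_\sigma=\sum_{\pi}x_{\sigma\pi\sL}
\qquad\text{and}\qquad
x_{\sigma\pi\sL}=x_{\sigma\pi\sR}\ \text{ for every }\pi,
\end{equation}
for every trace $\sigma$ that ends at an internal node. Here $\pi$ ranges over the splits of $I_\sigma$.

\begin{claim}\label{clm:walk}
For every walk along a query $Q$ and an input curve $P$ there is a vector $z\in V\cap\{0,1\}^S$ with $z_\emptyset=1$ and exactly $2k-1$ ones, with the following property. If $\sigma$ is a leaf trace and $z_\sigma=1$, then the walk matches $Q[t(\sigma)]$ to $P[j]$ for every $j\in I_\sigma$.
\end{claim}

\begin{proof}
For a node $v$, let $J_v$ be the interval of indices of $P$ that the walk matches to the leaves below $v$. The root has $J_v=[1,m]$. A step of the walk advances along $P$ by at most one, so the intervals of the two children of $v$ form a split $\pi^v$ of $J_v$. For each node, exactly one trace ends there and uses the split $\pi^v$ at each proper ancestor $v$. Let $z$ be the indicator vector of these $2k-1$ traces. The chosen trace that ends at $v$ has the interval $J_v$, which gives the last property.

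To check~\eqref{eq:V}, note that if $z_\sigma=0$ then $z$ vanishes on all extensions of $\sigma$. If $z_\sigma=1$ and $\sigma$ ends at $v$, then $z_{\sigma\pi\sL}=z_{\sigma\pi\sR}$ equals $1$ for $\pi=\pi^v$ and $0$ for every other $\pi$.
\end{proof}

Let $P,P'$ be input curves. A pair $(\xi,\xi')$ of leaf traces is \emph{bad} for $(P,P')$ if $t(\xi)=t(\xi')$, and there are $j\in I_\xi$ and $j'\in I_{\xi'}$ such that $P[j]$ and $P'[j']$ are at distance more than $2+\eps$.

\begin{lemma}\label{lem:identity}
If $P$ and $P'$ are far, then there is a set $\cB(P,P')$ of bad pairs such that
\[
x_\emptyset\, y_\emptyset=\sum_{(\xi,\xi')\in\cB(P,P')}x_\xi\, y_{\xi'}\qquad\text{for all }x,y\in V.
\]
\end{lemma}

\begin{proof}
We prove a more general statement. Suppose that $\sigma$ and $\sigma'$ end at the same node and that $\dfd(P[I_\sigma],P'[I_{\sigma'}])>2+\eps$. Then there is a set $\cB$ of bad pairs $(\xi,\xi')$, with $\xi$ extending $\sigma$ and $\xi'$ extending $\sigma'$, such that $x_\sigma y_{\sigma'}=\sum_{\cB}x_\xi y_{\xi'}$ for all $x,y\in V$.

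We use induction on the height of the node. At a leaf, some point of $P[I_\sigma]$ is at distance more than $2+\eps$ from some point of $P'[I_{\sigma'}]$, as otherwise every walk would cost at most $2+\eps$. So we take $\cB=\{(\sigma,\sigma')\}$.

At an internal node, let $\pi$ and $\pi'$ be splits of $I_\sigma$ and $I_{\sigma'}$. By Observation~\ref{obs:concat}, there is a direction $\beta=\beta(\pi,\pi')$ with $\dfd(P[\pi_\beta],P'[\pi'_\beta])>2+\eps$. By~\eqref{eq:V},
\[
x_\sigma\, y_{\sigma'}=\sum_{\pi,\pi'}x_{\sigma\pi\sL}\,y_{\sigma'\pi'\sL}
=\sum_{\pi,\pi'}x_{\sigma\pi\beta(\pi,\pi')}\;y_{\sigma'\pi'\beta(\pi,\pi')}.
\]
Apply the induction hypothesis to each term. Different pairs $(\pi,\pi')$ give disjoint sets of bad pairs, and we let $\cB$ be their union.
\end{proof}

\section{A low-rank filter}\label{sec:filter}

In this section $\cP$ is $\Delta$-sparse, $\Theta$ is separating, and $a=|\cQ|\le n$. We consider functions $K:\cQ\times\cP\to V$ with the inner product $\langle K,K'\rangle=\sum_{Q,P}\langle K(Q,P),K'(Q,P)\rangle$ and the corresponding norm $\|K\|$. For a trace $\sigma$, let $K_\sigma$ be the $\cQ\times\cP$ matrix of the $\sigma$-coordinates of $K$. Thus $\|K\|^2=\sum_\sigma\|K_\sigma\|_F^2$.

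Let $e_\sigma$ be the orthogonal projection onto $V$ of the standard basis vector of $\sigma$. Then $\|e_\sigma\|_2\le1$, and $\langle e_\sigma,x\rangle=x_\sigma$ for every $x\in V$. Let $K^0$ be the constant function with value $e_\emptyset$.

\subsection{Forbidden rectangles}

A \emph{forbidden rectangle} is a tuple $R=(\sigma,j,\theta,b)$, where $\sigma$ is a leaf trace, $j\in I_\sigma$, $\theta=(\chi,\tau)\in\Theta$ and $b\in\{0,1\}$. Its rows and columns are
\[
X_R=\{Q\in\cQ:\chi(Q[t(\sigma)])=1-b\},\qquad Y_R=\{P\in\cP:\tau(P[j])=b\}.
\]
There are at most $M=2Sm|\Theta|$ forbidden rectangles. A \emph{correction} for $R$ is a function
\[
C(Q,P)=u(Q)\,v(P)\,e_\sigma,
\]
where $u$ and $v$ are unit vectors supported on $X_R$ and $Y_R$. It satisfies $\|C\|\le1$ and $\langle K,C\rangle=u^TK_\sigma v$. A \emph{residual} is a function obtained from $K^0$ by subtracting its orthogonal projection onto the span of some corrections.

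\begin{claim}\label{clm:heavy}
If $K$ is a residual and $(Q,P)$ passes, then $K_\sigma(Q,P)\ge\frac1{2k}$ for some trace $\sigma$.
\end{claim}

\begin{proof}
Take a walk along $Q$ and $P$ with no rejected pair, and let $z$ be its vector from Claim~\ref{clm:walk}. Let $C$ be a correction for $R=(\sigma,j,\theta,b)$. Then $\langle C(Q,P),z\rangle=u(Q)v(P)z_\sigma$. If $u(Q)v(P)\neq0$, then $\theta$ rejects $(Q[t(\sigma)],P[j])$. The walk does not match these two points, so $z_\sigma=0$. Hence $\langle C(Q,P),z\rangle=0$ for every correction, and
\[
\langle K(Q,P),z\rangle=\langle e_\emptyset,z\rangle=1 .
\]
The left side is a sum of $2k-1$ coordinates of $K(Q,P)$.
\end{proof}

The next lemma shows that a large residual can always be reduced.

\begin{lemma}\label{lem:progress}
Let $K$ be a residual with $E=\|K\|^2>2a\Delta$. Then some forbidden rectangle $R=(\sigma,j,\theta,b)$ has
\[
\|K_\sigma[X_R,Y_R]\|_{op}\ge\frac{E^{3/2}}{4M^2an}.
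\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the maximum of the left side over all forbidden rectangles. Consider the $\cP\times\cP$ matrix $Z=K_\emptyset^TK_\emptyset$. Since $K$ is orthogonal to $K^0-K$, we have $E=\langle K,K^0\rangle=\sum_{Q,P}K_\emptyset(Q,P)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:total}
E^2\le a\sum_Q\Bigl(\sum_PK_\emptyset(Q,P)\Bigr)^2=a\sum_{P,P'}Z(P,P').
\end{equation}
We bound the close pairs and the far pairs separately.

\medskip\noindent\emph{Close pairs.}
As $Z$ is a Gram matrix, $|Z(P,P')|\le\frac12\bigl(Z(P,P)+Z(P',P')\bigr)$. By sparsity,
\begin{equation}\label{eq:close}
\sum_{P,P'\text{ close}}|Z(P,P')|\le\Delta\sum_PZ(P,P)=\Delta\|K_\emptyset\|_F^2\le\Delta E.
\end{equation}

\noindent\emph{Far pairs.}
Call two forbidden rectangles \emph{opposite} if they have the form $R=(\xi,j,\theta,b)$ and $R'=(\xi',j',\theta,1-b)$ with $t(\xi)=t(\xi')$. In this case $X_R$ and $X_{R'}$ partition $\cQ$. Therefore the matrix $Z_{R,R'}=(K_\xi^TK_{\xi'})[Y_R,Y_{R'}]$ can be written as
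\[
Z_{R,R'}=K_\xi[X_R,Y_R]^T\,K_{\xi'}[X_R,Y_{R'}]\;+\;K_\xi[X_{R'},Y_R]^T\,K_{\xi'}[X_{R'},Y_{R'}].
\]
The first factor of the first product and the second factor of the second product have operator norm at most $\lambda$. The other two factors have Frobenius norm at most $\sqrt E$. Thus $\|Z_{R,R'}\|_F\le2\lambda\sqrt E$. The matrix has at most $n^2$ entries, so their absolute values sum to at most $2n\lambda\sqrt E$.

Now let $P,P'$ be far. Apply Lemma~\ref{lem:identity} with $x=K(Q,P)$ and $y=K(Q,P')$, and sum over $Q$. The set $\cB(P,P')$ does not depend on $Q$, so
\[
Z(P,P')=\sum_{(\xi,\xi')\in\cB(P,P')}(K_\xi^TK_{\xi'})(P,P').
\]
Each pair $(\xi,\xi')$ in this sum is bad, and $\Theta$ is separating. Hence there are $j\in I_\xi$, $j'\in I_{\xi'}$, a test $\theta=(\chi,\tau)$ and a bit $b$ with $\tau(P[j])=b$ and $\tau(P'[j'])=1-b$. The rectangles $R=(\xi,j,\theta,b)$ and $R'=(\xi',j',\theta,1-b)$ are opposite, $P\in Y_R$ and $P'\in Y_{R'}$. So the term of $(\xi,\xi')$ is the $(P,P')$ entry of $Z_{R,R'}$. Different terms give different pairs $(R,R')$, and there are at most $M^2$ opposite pairs. Summing over all far pairs,
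\begin{equation}\label{eq:far}
\sum_{P,P'\text{ far}}|Z(P,P')|\le M^2\cdot2n\lambda\sqrt E .
\end{equation}

By \eqref{eq:total}, \eqref{eq:close} and \eqref{eq:far}, we have $E^2\le a\Delta E+2M^2an\lambda\sqrt E$. The first term is less than $E^2/2$, and the bound on $\lambda$ follows.
\end{proof}

\subsection{Constructing the filter}

\paragraph{The algorithm.}
Start with an empty list of corrections and $K=K^0$. While $\|K\|^2>2a\Delta$, do the following.
\begin{enumerate}
\item For each forbidden rectangle $R=(\sigma,j,\theta,b)$, apply Lemma~\ref{lem:power} to $K_\sigma[X_R,Y_R]$. Keep the rectangle and the vectors $u,v$ with the largest value of $u^TK_\sigma v$.
\item Add the corresponding correction to the list, and let $K$ be the residual with respect to the whole list.
\end{enumerate}
If the loop has not ended after $T=\lceil8M^4g^2\rceil$ iterations, we declare failure.

\paragraph{Correctness.}
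We run the power method with $\delta=(nM)^{-c}$ for a large constant $c$. With high probability all its calls succeed, and we assume so. Consider an iteration that starts with $\|K\|^2=E$ and adds the correction $C$. By Lemma~\ref{lem:progress},
\[
\alpha=\langle K,C\rangle\ge \frac{E^{3/2}}{8M^2an}.
\]
The new residual has minimum norm among all functions of the form $K^0$ minus a linear combination of listed corrections. One of these functions is $K-\alpha C$. So the new squared norm is at most $E-2\alpha^2+\alpha^2\|C\|^2\le E-\alpha^2$.

Let $x_i$ be the value of $\|K\|^2/(an)$ after $i$ iterations. We have shown that
\[
x_{i+1}\le x_i\Bigl(1-\frac{x_i^2}{64M^4}\Bigr).
\]
As long as $x_{i+1}>0$, the inequality $(1-y)^{-2}\ge1+2y$ gives $x_{i+1}^{-2}\ge x_i^{-2}+1/(32M^4)$. Thus $x_i^{-2}\ge i/(32M^4)$. The loop continues only while $x_i>2/g$, so it ends within $T$ iterations.

\paragraph{Running time.}
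The vectors $e_\sigma$ and their inner products are computed once, in $S^{O(1)}$ time. We store $K$ as a linear combination of $K^0$ and at most $T$ corrections. Each $K_\sigma$ is then a sum of at most $T+1$ rank-one matrices, so any submatrix of it can be multiplied by a vector in $O(nT)$ time. Step 1 takes $\tilde O(MnT)$ time.

The inner product of two stored terms is $\langle u,u'\rangle\langle v,v'\rangle\langle e_\sigma,e_{\sigma'}\rangle$. Hence their Gram matrix is updated in $O(nT)$ time per iteration. The projection and $\|K\|^2$ are obtained from it in $O(T^3)$ time. Since $T=O(M^4n^{0.27})$, the total is
\[
S^{O(1)}+\tilde O(MnT^2+T^4)=\tilde O(n^{1.54})\cdot M^{O(1)}.
\]
We obtain the following lemma.

\begin{lemma}\label{lem:filter}
Let $\cP$ be $\Delta$-sparse and let $\Theta$ be separating. In $\tilde O(n^{1.54})\cdot M^{O(1)}$ time one can compute, with high probability, matrices $K_\sigma$ for all traces $\sigma$ such that:
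\begin{enumerate}
\item[(i)] Each $K_\sigma$ is given as a product $A_\sigma B$ with inner dimension $O(M^4n^{0.27})$.
\item[(ii)] $\sum_\sigma\|K_\sigma\|_F^2\le2|\cQ|\Delta$.
\item[(iii)] For every passing pair $(Q,P)$, some $\sigma$ has $K_\sigma(Q,P)\ge\frac1{2k}$.
\end{enumerate}
\end{lemma}

\section{Answering the queries}\label{sec:queries}

\subsection{Sparse inputs}

We still assume that $\cP$ is $\Delta$-sparse and that $\Theta$ is separating. Our goal is a short list of candidate pairs that contains every passing pair. Give the input curves distinct names of $L=\lceil\log n\rceil$ bits, and let $w=256Lk^2\Delta$.

\paragraph{The algorithm.}
Compute the matrices of Lemma~\ref{lem:filter}. Call a query $Q$ \emph{light} if $\sum_{\sigma,P}K_\sigma(Q,P)^2\le4\Delta$. By part (ii), at least half of the queries are light. Repeat the following steps $O(\log n)$ times.
\begin{enumerate}
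\item For each $P\in\cP$, choose a bucket $h(P)\in\{1,\dots,w\}$ and a sign $s(P)\in\{-1,1\}$, all uniformly and independently.
\item For each trace $\sigma$, query $Q$, bucket $i$, position $\ell\le L$ and bit $b$, compute
\[
y_{\sigma,Q}(i,\ell,b)=\sum_{\substack{P:\ h(P)=i,\\ \text{bit $\ell$ of the name of $P$ is }b}}s(P)\,K_\sigma(Q,P).
\]
\item For each $\sigma$, each light $Q$ and each $i$, form a name whose $\ell$th bit is a value $b$ that maximizes $|y_{\sigma,Q}(i,\ell,b)|$. If this is the name of a curve $P$, output the candidate $(Q,P)$.
\end{enumerate}
Then remove the light queries and start again with a new filter for the remaining ones. After $O(\log n)$ rounds no query remains.

\paragraph{Correctness.}
Let $(Q,P)$ pass, and consider the round in which $Q$ is light. Fix $\sigma$ with $K_\sigma(Q,P)\ge\frac1{2k}$. In each of the $2L$ sums $y_{\sigma,Q}(h(P),\ell,b)$, the total contribution of the curves other than $P$ has mean zero and variance at most $4\Delta/w$. By Chebyshev's inequality, the probability that at least one of these contributions has absolute value $\frac1{4k}$ or more is at most
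\[
2L\cdot16k^2\cdot\frac{4\Delta}{w}=\frac12 .
\]
Otherwise, for each $\ell$, the sum that includes $P$ has absolute value above $\frac1{4k}$ and the other sum has absolute value below $\frac1{4k}$. Step 3 then recovers the name of $P$. So with high probability every passing pair is output in some repetition.

\paragraph{Running time.}
The squared row norms of $K_\sigma=A_\sigma B$ are computed from $A_\sigma$ and $BB^T$ in $O(nT^2)$ time. This identifies the light queries.

For a fixed $\sigma$, the sums in Step 2 are the entries of $A_\sigma(BH)$, where $H$ is a $|\cP|\times2Lw$ matrix with $L$ nonzero entries in each row. We compute $BH$ directly, in $O((n+w)LT)$ time. It remains to multiply a matrix of size at most $n\times O(M^4n^{0.27})$ by a matrix of size $O(M^4n^{0.27})\times512L^2k^2\Delta$. Since
\[
\Delta^{0.32}\ge n^{0.865\cdot0.32}\ge n^{0.27},
\]
this product splits into $O(gM^4L^2k^2)$ products of the shape in Lemma~\ref{lem:mm} with $N=\Delta$. With $\gamma=0.001$, they take $O(n^{1.866}M^4L^2k^2)$ time in total. Step 3 takes $O(SnwL)$ time. As $k,S\le M$, we obtain the following lemma.

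\begin{lemma}\label{lem:list}
Let $\cP$ be $\Delta$-sparse and let $\Theta$ be separating. In $\tilde O(n^{1.866})\cdot M^{O(1)}$ time one can compute a list of pairs that, with high probability, contains every passing pair.
\end{lemma}

Now draw $O(\log n)$ independent families of tests by Lemma~\ref{lem:tests}. With high probability all of them are separating, and every near pair passes at least one of them. Apply Lemma~\ref{lem:list} to each family, and compute the distance of each candidate pair in $O(kmd)$ time. Recall that $M=m^{O(\log k)}|\Theta|$. For fixed $\eps$, all powers of $\log n$ are absorbed by raising the exponent of $n$ to $1.87$.

\begin{corollary}\label{cor:sparse}
If $\cP$ is $\Delta$-sparse, then with high probability all the near pairs can be listed within the time bounds of Theorem~\ref{thm:main}.
\end{corollary}

\subsection{General inputs: proof of Theorems~\ref{thm:main} and~\ref{thm:pair}}

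Sample $\lceil cg\ln n\rceil$ input curves uniformly and independently, for a large constant $c$, and call them \emph{centers}. Compute the distance from each center to each input curve and each query. This takes $\tilde O(n^{1.135}m^2d)$ time.

Call an input curve \emph{dense} if it is close to more than $\Delta$ input curves. A dense curve is close to at least $\Delta$ curves other than itself, and the sample misses all of them with probability at most $(1-1/g)^{cg\ln n}\le n^{-c}$. So with high probability every dense curve is close to a center other than itself. We assume that this holds.

\paragraph{Near neighbors.}
Delete every input curve that is close to a center. No dense curve remains, so the remaining set is $\Delta$-sparse, and we list its near pairs by Corollary~\ref{cor:sparse}. For a query $Q$, return a listed curve that is near $Q$, or a center at distance at most $3+\eps$ from $Q$. If there is neither, return NO. (If a subroutine declares failure, we treat its list as empty.)

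Every returned curve has been verified. Suppose that $\dfd(Q,P)\le1$ for some $P\in\cP$. If $P$ was not deleted, then $(Q,P)$ is listed. Otherwise $P$ is close to a center $P_0$, and
\[
\dfd(Q,P_0)\le\dfd(Q,P)+\dfd(P,P_0)\le3+\eps .
\]
In both cases the answer is not NO. This proves Theorem~\ref{thm:main}.\qed

\paragraph{Close pair.}
If some center is close to another input curve, return this pair. Otherwise there is no dense curve, so $\cP$ is $\Delta$-sparse. Apply Corollary~\ref{cor:sparse} with $\cQ=\cP$. Return a listed pair of two different members if there is one, and NO otherwise. This proves Theorem~\ref{thm:pair}.\qed

\subsection{Nearest neighbors, small batches and long curves}

We state the following consequences for Euclidean space and fixed $\eps$.

\paragraph{Nearest neighbors.}
Suppose that all coordinates are integers of absolute value at most $U$. Every distance is then $0$ or lies in $[1,2U\sqrt d]$. Run the algorithm with $\eps/5$ in place of $\eps$ for the radii $\frac15(1+\eps/5)^i$, $i\ge0$, until the radius exceeds $2U\sqrt d$, and keep the best answer. At the radius $\frac15$ only pairs at distance $0$ can be returned. For a positive optimum, some radius exceeds it by a factor of at most $1+\eps/5$, and $(3+\eps/5)(1+\eps/5)\le3+\eps$. The closest pair is treated in the same way.

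\begin{corollary}
For integer coordinates of absolute value at most $U$, a $(3+\eps)$-approximate nearest neighbor of every query can be found with high probability in time $O(n^{1.87})\cdot d\cdot m^{O(\log k)}\log(2dU)$. With $k=m$, the same bound holds for a $(2+\eps)$-approximate closest pair.
\end{corollary}

\paragraph{Small batches.}
Given $q\le n$ queries, cut $\cP$ into $\lceil n/q\rceil$ groups of size at most $q$ and apply Theorem~\ref{thm:main} to each group. The error is one-sided, so $O(\log n)$ repetitions make it polynomially small in $n$.

\begin{corollary}\label{cor:unbalanced}
A batch of $q\le n$ queries can be answered with factor $3+\eps$, with high probability, in amortized time $\tilde O(n/q^{0.13})\cdot d\cdot m^{O(\log k)}$ per query.
\end{corollary}

\paragraph{Long input curves.}
For an input curve $P$, let $\delta^*$ be its minimum distance to a curve of length at most $k$. Filtser and Filtser~\cite{FF21} compute in $\tilde O(md/\eps^{4.5})$ time a curve $\Pi$ of length at most $k$ and a value $\delta$ with $\dfd(P,\Pi)\le\delta\le(1+\eps)\delta^*$. If $\delta>1+\eps$, then no query is near $P$ and we discard it.

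Apply Theorem~\ref{thm:main} to the remaining curves $\Pi$ with radius $2+\eps$. A query near $P$ is within this radius of $\Pi$, so it receives an answer $\Pi'$. The original curve of $\Pi'$ is at distance at most $(3+\eps)(2+\eps)+(1+\eps)\le7+7\eps$ from the query. Rescaling $\eps$, we obtain the following.

\begin{corollary}\label{cor:long}
The batched $(7+\eps)$-near neighbor problem can be solved with high probability in time $\tilde O(nmd)+O(n^{1.87})\cdot d\cdot k^{O(\log k)}$.
\end{corollary}

\appendix
\section{Missing proofs}

\subsection{Proof of Claim~\ref{clm:gauss}}\label{app:gauss}

Let $\Psi(t)$ be the probability that a standard Gaussian has absolute value more than $t$. The function
\[
e^{t^2/2}\,\Psi(t)=\sqrt{2/\pi}\int_0^\infty e^{-ts-s^2/2}\,ds
\]
is decreasing, and $\Psi(t)\ge e^{-O(t^2)}$ for $t\ge1$. Let $\eta=\frac{2+\eps/2}{2+\eps}\le1-\frac\eps6$, and let $\Lambda=c\ln(nm)$ for a large constant $c$. Define $t\ge1$ and $D$ by
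\[
e^{(1-\eta^2)t^2/2}=8m\Lambda,\qquad D=\left\lceil\frac{\Lambda}{\Psi(\eta t)}\right\rceil\le\frac{2\Lambda}{\Psi(\eta t)}.
\]
Then $t^2=O(\eps^{-1}\log(m\Lambda))$, so $D=(m\log n)^{O(1/\eps)}$. Let $f(x)=Gx/t$, where $G$ is a $D\times d$ matrix of independent standard Gaussians.

For (i), the monotonicity above gives $\Psi(t)\le\Psi(\eta t)/(8m\Lambda)$. A vector with $\|x\|_2\le1$ therefore has $\|f(x)\|_\infty>1$ with probability at most $D\Psi(t)\le\frac1{4m}$. Take a union bound over the $2m$ vectors.

For (ii), let $\|x\|_2>2+\eps$. Each coordinate of $f(x)$, independently, has absolute value more than $2+\eps/2$ with probability at least $\Psi(\eta t)$. The probability that none does is at most $e^{-D\Psi(\eta t)}\le(nm)^{-c}$. Take a union bound over the $(nm)^2$ vectors.\qed

\subsection{The reduction from Orthogonal Vectors}\label{app:lower}

Let $A,B\subseteq\{0,1\}^D$. For $x\in A$ and $y\in B$, define curves of length $D$ on the line by
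\[
Q_x[i]=10i+2x_i,\qquad P_y[i]=10i+1-2y_i .
\]
Points with different indices are at distance at least $7$, and points with the same index are at distance at most $3$. So for any two of these curves the diagonal walk is optimal.

The value $|Q_x[i]-P_y[i]|$ is $3$ if $x_i=y_i=1$, and $1$ otherwise. Hence $\dfd(Q_x,P_y)$ is $1$ if $x$ and $y$ are orthogonal, and $3$ otherwise. Two different curves from the same side are at distance exactly $2$. With $r=1$, an algorithm for batched $c$-near neighbor with $c<3$, or for $c$-close pair on all the curves with $c<2$, therefore decides whether an orthogonal pair exists.\qed

\end{document}
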